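# Following the Quark Line: Optimal Boosted Top Identification from Unlabelled Jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural top taggers are thought to approach the Neyman–Pearson limit, but the evidence is numerical, and the best of them need $10^8$ or more training jets. We construct a tagger whose approach to this limit can be proved. The setting is an angular-ordered shower with $L$ angular steps, unknown splitting probabilities and hidden parton flavours. The tagger is given the top decay and is trained in one pass over $N$ unlabelled QCD jets. Its expected efficiency is within $O(\sqrt{L/N})$ of the optimum at all mis-tag rates at once, including rates far below $1/N$. Its log-loss exceeds the irreducible loss by a fraction $O(L/N)$. Neither bound depends on the jet multiplicity, because quark-number conservation confines training errors to a few lines of the shower. No method can improve the rate $\sqrt{L/N}$. In an explicit example with rejection $R$, the tagger needs $O(\log R)$ jets, while log-loss training on the correct model family needs $\Omega(R)$. The results are analytic, and we make no claim about Monte Carlo benchmarks.

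## 1 Introduction

Searches for heavy particles at the LHC often depend on telling boosted top quarks from a far larger population of QCD jets. Building on the jet-image idea [1], Almeida, Backović, Cliche, Lee and Perelstein [2] trained a neural network on calorimeter images and obtained 60% efficiency at a 4% mis-tag rate. They suggested that such a network is close to the best possible classifier. They also asked whether it could be trained on data, which would remove its dependence on a generator.

Later work falls into three groups. Larger and more symmetric networks have raised the rejection substantially [3–5]. Scaling studies describe how they improve with the training size $N$: on the JetClass data set the excess loss falls roughly as $N^{-0.22}$ [6, 7], and even with $10^{10}$ jets the loss floor of a flavour tagger could not be located reliably [8]. Generative surrogates have been used to estimate the limit itself, with conflicting conclusions [9, 10]. Separately, the likelihood ratio can be computed when the shower is known [11, 12]. To our knowledge, none of these approaches bounds the distance between a tagger trained on finitely many jets and the optimal one.

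In this paper we prove such a bound for a broad class of showers, and show that it is sharp. There are two obstacles. First, a good tagger must rank jets so rare in QCD that none appears in the training set. Second, the likelihood of a jet has a factor for every parton, so small errors in the factors could grow with the multiplicity.

We overcome the first obstacle by learning single splittings, and the second with a conservation law. Two flavour assignments that disagree on a parent parton must disagree on exactly one of its daughters. Errors in the likelihood *ratio* therefore travel along single lines, and a martingale argument shows that they add in quadrature along each line.

Section 2 defines the jets, and Section 3 gives the tagger and its training. Section 4 proves the guarantee, extends it to calorimeter images and to a change of generator, and proves the lower bounds. Section 5 discusses limitations. The Appendix describes the closest existing methods and what we take from them.

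## 2 Jet Model and Pre-Processing

We represent a jet by its angular-ordered tree, binned in Lund-plane variables [13]. The angles between the jet radius and the detector resolution are divided into levels $d=0,\dots,L-1$, so $L$ grows as the logarithm of their ratio.

Each parton has an observed *type* $x$, drawn from a finite list, which specifies its level and kinematic bin. It also has a hidden *flavour* $f\in\{g,q\}$. We identify $g=0$ and $q=1$, and count antiquarks as quarks. Each parton takes one step, which has two parts.

* **Soft part.** Bits $s_1,\dots,s_J$, with $J\ge3$, record emissions into $J$ Lund cells. Depending on $(x,j)$, an emission is either a final deposit or a gluon of prescribed type at the next level.
* **Hard part.** A token $m$ from a finite list records the binned kinematics. It fixes the number $r\in\{0,1,2\}$ of hard daughters and their types at the next level. The three cases are stopping in the detector, continuing, and splitting. The daughters' flavours $\omega=(\omega_1,\dots,\omega_r)$ conserve quark number:

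$$\omega_1+\dots+\omega_r=f \pmod 2\qquad(r\ge1).\tag{1}$$

Partons at the last level have no daughters. The *record* $X$ of a jet consists of the root type and all bits and tokens. It contains no flavours.

A *shower table* assigns a probability $\pi(x,f)$ to the root. It also assigns independent probabilities $p_{x,f,j}(s_j)$ to the bits and $K_{x,f}(m,\omega)$ to the hard part. We abbreviate $p_{x,f,j}(1)$ as $p_{x,f,j}$. The table is unknown and may vary arbitrarily from type to type. It includes the non-perturbative physics in the stopping tokens.

To pre-process a jet, we order the daughters of each parton in a fixed way, hard ones first. We then mark the leftmost parton of each type that occurs. Let $\nu_{x,f}$ be the probability that a QCD jet has a marked parton of type $x$ and that its flavour is $f$. At level 0, $\nu_{x,f}=\pi(x,f)$.

We assume the following, for some $\eta\ge0$ and a known $c>0$.

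* **A1. Factorization.** Given the earlier levels, the partons of a level step independently. The law of a step depends only on the parton's type, its flavour and the recorded steps of its ancestors. Every outcome has probability within a factor $e^{\pm\eta}$ of its table value.
* **A2. No vanishing entries.** Every $p_{x,f,j}(s)$ is at least $c$. So is every $K_{x,f}(m,\omega)$ allowed by (1).
* **A3. Gluons radiate more.** $p_{x,g,j}-p_{x,q,j}\ge c$ for $j=1,2,3$.
* **A4. Coverage.** $\nu_{x,f}\ge c$ for all $x$ and $f$.

An exactly tabulated shower has $\eta=0$. Positive $\eta$ allows for recoil and other memory that the table misses. The assumptions permit multiplicities exponential in $L$. An example is a shower with one type per level, a splitting token at each non-final level, and no early stopping.

A signal jet begins with a *core* $\kappa$. The core specifies a root type, a tree $H$ of partons joined to the root by hard edges, and their recorded steps. It also gives a flavour to each *leg*, meaning each hard daughter of $H$ that lies outside $H$. The legs and the soft gluons emitted from $H$ then evolve by the same unknown shower as in QCD.

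The law $D(\kappa)$ is known but otherwise arbitrary. We require only that a core has at most $k$ *branches*, counting legs and stopped partons of $H$. For $t\to bW\to bq\bar q'$, the tree $H$ holds the top and $W$ lines, and $k=3$. The law $D$ then carries the mass peaks, the decay angles, the dead cone and the absence of radiation from the $W$. Each hard gluon radiated by the top adds a branch.

We write $P$ and $Q$ for the laws of signal and QCD records. By A2 and A4, $Q(X)>0$ for every record.

## 3 Quark-Line Tagger

The tagger is a recursive network with two units per parton. Let $Z_f(v)$ be the probability of the recorded subtree of $v$, given flavour $f$ and the record of its ancestors. Using hats for estimates, we compute from the leaves upward

$$\hat Z_f(v)=\prod_{j}\hat p_{x,f,j}(s_j)\sum_\omega \hat K_{x,f}(m,\omega)\prod_{i=1}^r\hat Z_{\omega_i}(v_i)\prod_{v'}\hat Z_g(v').\tag{2}$$

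Here $v_i$ are the hard daughters of $v$, and $v'$ runs over its soft gluons. The score is $\hat S=\hat P/\hat Q$, where

$$\hat Q(X)=\sum_f\hat\pi(x_{\rm root},f)\hat Z_f({\rm root}),\qquad 
\hat P(X)=\sum_{\kappa}D(\kappa)\prod_{{\rm legs}\ v}\hat Z_{f_\kappa(v)}(v)\prod_{v'}\hat Z_g(v').\tag{3}$$

The second sum is over cores compatible with $X$, and $v'$ now runs over the soft gluons of $H$. With the true probabilities, these formulas give $P$ and $Q$.

For a jet with $n$ partons, (2) takes $O(Jn)$ operations. At most $(3n+1)^k$ cores are compatible with the record. If the core is itself a finite-state branching process, their sum is one more linear-time recursion.

Training uses $N$ independent QCD records and has four steps.

**1. Count.** For each type $x$, find the fraction of jets in which the marked parton exists and shows each of the following patterns:

* $U_x(b_1,b_2,b_3)$: its first three bits are $b_1,b_2,b_3$.
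* $V_{x,j}(s,b)$, for $j>3$: it has $s_j=s$ and $s_1=b$.
* $T_{x,m}(b)$, for $r\le1$: it has token $m$ and first bit $b$.
* $T_{x,m}(b_1,b_2)$, for $r=2$: it has token $m$, and its hard daughters have first bits $b_1,b_2$.

**2. Separate the flavours.** Let $\hat\nu_x=\sum_b U_x(b)$. Let $\mu_j$, $C_{ij}$ and $C_{123}$ be the means, covariances and third central moment of the bits under $U_x/\hat\nu_x$. Set

$$\tau=\frac{C_{123}}{\sqrt{C_{12}C_{13}C_{23}}},\qquad w=\frac12-\frac{\tau}{2\sqrt{4+\tau^2}},\qquad \gamma_1=\sqrt{(4+\tau^2)\frac{C_{12}C_{13}}{C_{23}}},\tag{4}$$

and define $\gamma_2,\gamma_3$ cyclically. For $j\le3$, put $\hat p_{x,q,j}=\mu_j-w\gamma_j$ and $\hat p_{x,g,j}=\hat p_{x,q,j}+\gamma_j$, with $\hat p(0)=1-\hat p(1)$. Put $\hat\nu_{x,g}=w\hat\nu_x$ and $\hat\nu_{x,q}=(1-w)\hat\nu_x$. At level 0, put $\hat\pi=\hat\nu$.

**3. Unmix the other counts.** Define $\phi_{x,g}(b)=(b-\hat p_{x,q,1})/\gamma_1$ and $\phi_{x,q}=1-\phi_{x,g}$. For $j>3$ and for $r\le1$, respectively, set

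$$\hat p_{x,f,j}(s)=\frac{\sum_b\phi_{x,f}(b)V_{x,j}(s,b)}{\hat\nu_{x,f}},\qquad \hat K_{x,f}(m,\omega)=\frac{\sum_b\phi_{x,f}(b)T_{x,m}(b)}{\hat\nu_{x,f}}.\tag{5}$$

For a splitting into types $y_1,y_2$, with $f=\omega_1+\omega_2 \pmod 2$, set

$$\hat K_{x,f}(m,\omega)=\frac1{\hat\nu_{x,f}}\sum_{b_1,b_2}\phi_{y_1,\omega_1}(b_1)\,\phi_{y_2,\omega_2}(b_2)\,T_{x,m}(b_1,b_2).\tag{6}$$

**4. Clip.** Clip each final table estimate to $[c/2,2]$, and replace any undefined estimate by 1. No renormalization is needed.

These formulas are exact on ideal frequencies. To see this, mix the two flavours with gluon fraction $w$, and let $\gamma_j=p_{x,g,j}-p_{x,q,j}$. Independence of the bits gives

$$C_{ij}=w(1-w)\gamma_i\gamma_j,\qquad C_{123}=w(1-w)(1-2w)\gamma_1\gamma_2\gamma_3 .$$

Hence $4+\tau^2=1/[w(1-w)]$, and (4) recovers $w$ and $\gamma_j$. The function $\phi_{x,f}(s_1)$ then has mean 1 for flavour $f$ and mean 0 for the other flavour, which gives (5) and (6). This holds *whatever the flavour mixture is*, and the next lemma depends on that fact.

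Denote the table entries by $\theta_a$, and let $\delta_a=\log(\hat\theta_a/\theta_a)$. An entry has the level of its type, except that entries of $\pi$ have level $-1$. Each $\hat\theta_a$ depends on a vector $\bar z_a$ of at most 28 frequencies. This vector is the training average of a vector $z_a$ of indicators.

For a single jet, let $\mathcal F_d$ be generated by the root and by all steps at levels $0,\dots,d-1$, flavours included. Let $\mathcal F_{-1}$ be trivial.

**Lemma 1.** *Let $\eta\le1/3$. There is an absolute constant $A$ such that the following holds with $B=c^{-A}$. For each entry $a$ of level $d$, there is an $\mathcal F_{d+2}$-measurable variable $\psi_a$ with $|\psi_a|\le B$ and $\mathbb E[\psi_a|\mathcal F_d]=0$, such that*

$$\Big|\delta_a-\frac1N\sum_{i=1}^N\psi_a^{(i)}\Big|\le B\big(\|\bar z_a-\mathbb E\bar z_a\|^2+\eta\big).\tag{7}$$

*Here $\psi_a^{(i)}$ is the value of $\psi_a$ on the $i$-th training jet.*

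*Proof.* Split $z_a$ into blocks $z^y$, one for each marked type that it uses. These are the type of the entry and, in (6), the daughter types, which contribute only their $U$ indicators.

Let $d(y)$ be the level of $y$. Let $I_{y,f}$ indicate that the marked parton of type $y$ exists and has flavour $f$. This indicator is $\mathcal F_{d(y)}$-measurable. Let $G_{y,f}$ be the mean of $z^y$ that the table predicts for such a parton. A block involves at most three steps, so A1 gives

$$\mathbb E[z^y|\mathcal F_{d(y)}]=\sum_fI_{y,f}G_{y,f}+O(\eta),\tag{8}$$

with an absolute constant. The vector $z^0$ with blocks $\sum_f\nu_{y,f}G_{y,f}$ is therefore within $O(\eta)$ of $\mathbb Ez_a$.

Let $\Psi$ be the logarithm of the unclipped estimate, as a function of the frequencies. Then $\Psi(z^0)=\log\theta_a$. The function $\Psi$ consists of a bounded number of arithmetic operations and square roots, followed by a logarithm. At $z^0$ we have

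$$\nu_{y,f}\ge c,\quad w(1-w)\ge c^2,\quad \gamma_j\ge c,\quad C_{ij}\ge c^4,\quad \theta_a\ge c.$$

Thus every divisor, every radicand and the argument of the logarithm is at least a fixed power of $c$. Note also that $c\le1/3$, by A2 and A3.

Applying the chain rule to one operation at a time gives an absolute constant $A_0$ with the following property. Within distance $c^{A_0}$ of $z^0$, clipping is inactive and the first two derivatives of $\Psi$ are at most $c^{-A_0}$. Outside this ball, clipping ensures $|\delta_a|\le\log(2/c)$. Using Taylor's theorem inside the ball and this bound outside it, we obtain everywhere

$$|\delta_a-\nabla\Psi(z^0)\cdot(\bar z_a-z^0)|\le c^{-A_1}\|\bar z_a-z^0\|^2,\tag{9}$$

with $A_1$ absolute.

Suppose that $d\ge0$. Since the estimate is exact for every mixture, $\Psi$ is unchanged when the coefficients $\nu_{y,f}$ in $z^0$ are varied independently. Hence $\nabla_y\Psi(z^0)\cdot G_{y,f}=0$. Define

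$$\psi_a=\sum_y\nabla_y\Psi(z^0)\cdot\big(z^y-\mathbb E[z^y|\mathcal F_{d(y)}]\big).$$

Each block has $d(y)\in\{d,d+1\}$ and is $\mathcal F_{d+2}$-measurable, so $\psi_a$ has the stated properties. By (8) and the vanishing derivatives,

$$\nabla\Psi(z^0)\cdot(z_a-z^0)=\psi_a+O(c^{-A_0}\eta).$$

For $d=-1$, the same conclusions hold with $\psi_a=\nabla\Psi(z^0)\cdot(z_a-\mathbb Ez_a)$. Substituting into (9) and choosing $A$ large enough gives (7). ∎

## 4 Results

For a score and a mis-tag rate $\alpha$, consider the threshold rule that accepts a fraction $\alpha$ of QCD jets. Ties at the threshold are accepted with a common probability. Let ${\rm Eff}(\alpha)$ be its signal efficiency.

By the Neyman–Pearson lemma, the score $S=P/Q$ gives the largest efficiency of any rule, which we call ${\rm Eff}^*(\alpha)$. We measure performance by

$${\rm Gap}=\sup_{0\le\alpha\le1}\big[{\rm Eff}^*(\alpha)-{\rm Eff}(\alpha)\big].$$

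Let $\mathcal L$ be the log-loss of the output $\hat S/(1+\hat S)$ on a balanced population, and let $\mathcal L^*$ be the smallest loss of any classifier. On the support of $P$, put $u(X)=\log(\hat S(X)/S(X))$. Both scores vanish elsewhere.

**Theorem 1.** *Assume A1–A4. Set $C=450(J+1)^2B^2$, with $B$ from Lemma 1, and*

$$\zeta=Ck^2\Big(\frac LN+L^2\eta^2\Big).$$

*If $\zeta\le1$, then every record with $P(X)>0$ satisfies*

$$\mathbb E\cosh u(X)\le1+2\zeta,\tag{10}$$

*where the expectation is over the training set. Consequently*

$$\mathbb E\,{\rm Gap}\le5\sqrt\zeta,\qquad \mathbb E\,\mathcal L\le(1+2\zeta)\,\mathcal L^*.\tag{11}$$

The constant $C$ depends only on $J$ and $c$, and does so polynomially. At fixed $J$ and $c$, the multiplicity and the rejection do not enter. The same trained table serves every signal with at most $k$ branches, including $W$, $Z$ and Higgs jets.

The key step identifies which errors the score is sensitive to. We write $\langle\cdot\rangle$ for averages over auxiliary variables that are independent of the training set.

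**Lemma 2.** *Let $M=2k(J+1)$ and $P(X)>0$. There is a probability law on pairs $(\mathbf n,b)$, independent of the estimates, such that for both signs*

$$e^{\pm u(X)}\le\big\langle e^{\pm(\mathbf n\cdot\delta+b)}\big\rangle.\tag{12}$$

*Here $\mathbf n=(n_a)$ is an integer vector with $\sum_{a\text{ of level }d}|n_a|\le M$ for every $d$, and $|b|\le2kL\eta$.*

*Proof.* Put $\xi_f(v)=\hat Z_f(v)/Z_f(v)$. Let $\lambda(v,f,\omega)$ be the logarithm of the ratio of the estimated to the true probability of the step at $v$. By A1, it is a sum of $J+1$ of the $\delta_a$ and a fixed number of modulus at most $\eta$.

Let $\rho_f(\omega)$ be the true posterior law of the daughters' flavours, given the record and flavour $f$ at $v$. Dividing (2) by $Z_f(v)$ gives

$$\xi_f(v)=\sum_\omega\rho_f(\omega)\,e^{\lambda(v,f,\omega)}\prod_i\xi_{\omega_i}(v_i)\prod_{v'}\xi_g(v').$$

Apply Jensen's inequality, $1/\langle Y\rangle\le\langle1/Y\rangle$, to the denominator of $(\xi_g/\xi_q)^{\pm1}$. The soft factors cancel, leaving

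$$\Big(\frac{\xi_g(v)}{\xi_q(v)}\Big)^{\pm1}\le\sum_{\omega,\omega'}\rho_g(\omega)\rho_q(\omega')\Big[e^{\lambda(v,g,\omega)-\lambda(v,q,\omega')}\prod_i\frac{\xi_{\omega_i}(v_i)}{\xi_{\omega'_i}(v_i)}\Big]^{\pm1}.\tag{13}$$

If $r=0$, the product is empty. Otherwise $\omega$ and $\omega'$ have opposite parity by (1). Since $r\le2$, they differ at *exactly one* daughter. All factors but one therefore equal 1, and the remaining factor is $(\xi_g/\xi_q)^{\pm1}$ at that daughter.

We now iterate (13) at that daughter. This bounds $(\xi_g(v)/\xi_q(v))^{\pm1}$ by an average of $e^{\pm\Sigma}$ over random paths descending from $v$. The sum $\Sigma$ has two signed terms $\lambda$ for each parton on the path. The law of the path and of its terms involves only the true posteriors, and is the same for both signs.

For the full score, draw $\kappa$ from its posterior under $P$. Then

$$\frac{\hat P}{P}=\Big\langle\prod_{\rm legs}\xi_{f_\kappa(v)}(v)\prod_{v'}\xi_g(v')\Big\rangle .$$

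For each fixed $\kappa$, draw flavours $f'$ on $H$ and its legs from their posterior under $Q$. Then

$$\frac{\hat Q}{Q}=\Big\langle e^{\Lambda}\prod_{\rm legs}\xi_{f'(v)}(v)\prod_{v'}\xi_g(v')\Big\rangle ,$$

where $\Lambda$ is the error of the root entry plus one term $\lambda$ for each parton of $H$. A second use of Jensen's inequality gives

$$e^{\pm u}\le\Big\langle\Big[e^{-\Lambda}\prod_{\rm legs}\frac{\xi_{f_\kappa(v)}(v)}{\xi_{f'(v)}(v)}\Big]^{\pm1}\Big\rangle .$$

Bound each leg whose two flavours differ by its own independent random path. At any level, the partons of $H$ and the paths lie on distinct branches, so together they number at most $k$. Each level thus contributes at most $2k$ terms $\lambda$. Collecting their $\delta_a$ in $\mathbf n\cdot\delta$ and their remainders in $b$ proves (12). ∎

*Proof of Theorem 1.* The condition $\zeta\le1$ implies $\eta\le1/3$, so Lemma 1 applies. Adding the two inequalities (12) gives $\cosh u\le\langle\cosh(\mathbf n\cdot\delta+b)\rangle$. It is therefore enough to bound $\mathbb E\cosh(\mathbf n\cdot\delta+b)$ for each fixed $(\mathbf n,b)$.

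There are $L+1\le2L$ levels, counting level $-1$. By (7),

$$|\mathbf n\cdot\delta+b|\le|Y_0|+|Y_1|+\Xi+\beta .$$

Here $Y_0$ and $Y_1$ are the sums of $N^{-1}\sum_in_a\psi_a^{(i)}$ over even and odd levels, respectively, and

$$\Xi=B\sum_a|n_a|\,\|\bar z_a-\mathbb E\bar z_a\|^2,\qquad\beta=3BML\eta .$$

By convexity, $\cosh(\mathbf n\cdot\delta+b)$ is at most the average of $\cosh4Y_0$, $\cosh4Y_1$, $\cosh4\Xi$ and $\cosh4\beta$. We bound these in turn.

Each of $Y_0$ and $Y_1$ is a martingale sum, taken jet by jet and two levels at a time. It has at most $2NL$ increments, each of modulus at most $MB/N$. For increments bounded by $a_i$, the Azuma–Hoeffding inequality [14] gives $\mathbb Ee^{tY}\le\exp(t^2\sum_i a_i^2/2)$. Hence

$$\mathbb E\cosh4Y_{0,1}\le\exp(16M^2B^2L/N)\le e^\zeta .$$

Next, let $\Delta$ be the deviation of a single frequency from its mean. Hoeffding's lemma gives $\mathbb Ee^{t\Delta}\le e^{t^2/8N}$. Averaging over Gaussian $t$ then gives

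$$\mathbb Ee^{s\Delta^2}\le(1-s/2N)^{-1/2}\le e^{s/2N}\qquad(0\le s\le N).$$

The quantity $\Xi$ is a nonnegative combination of such squares, with total weight at most $W=56BML$. Our choice of $C$ ensures $4W/N\le\zeta\le1$. Convexity therefore gives $\mathbb Ee^{4\Xi}\le e^{2W/N}\le e^\zeta$.

Finally, $\cosh4\beta\le e^{8\beta^2}\le e^\zeta$. Since $e^\zeta\le1+2\zeta$ for $\zeta\le1$, this proves (10).

To bound the Gap, define the measure $\tilde P=\hat SQ=e^uP$. Let $\hat T$ and $T^*$ be the acceptance functions of our rule and the optimal rule at the same $\alpha$. The Neyman–Pearson lemma for the pair $(\tilde P,Q)$ gives $\tilde P(\hat T)\ge\tilde P(T^*)$. Hence

$$P(T^*)-P(\hat T)\le(P-\tilde P)(T^*-\hat T)\le\sum_XP(X)\,|e^{u(X)}-1| .$$

The right side does not depend on $\alpha$. Now $(e^u-1)^2=2e^u(\cosh u-1)$, and (10) implies $\mathbb Ee^u\le6$. The Cauchy–Schwarz inequality gives $\mathbb E|e^u-1|\le\sqrt{24\zeta}$, which proves the first bound in (11).

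For the log-loss, let $\sigma=S/(1+S)$ be the true signal probability at $X$, and let $h(\sigma)$ be its binary entropy. The excess loss at $X$ is $\log\langle e^{u(y-\sigma)}\rangle$, where $y$ is a Bernoulli variable of mean $\sigma$. Expanding the exponential and using $|y-\sigma|\le1$ bounds this by

$$\sigma(1-\sigma)\big(e^{|u|}-1-|u|\big)\le2\sigma(1-\sigma)(\cosh u-1)\le h(\sigma)(\cosh u-1).$$

The last step uses $-\log\sigma\ge1-\sigma$ and $-\log(1-\sigma)\ge\sigma$. The average of $h(\sigma)$ over records is $\mathcal L^*$, so (10) gives the second bound in (11). ∎

The signal need not be modelled perfectly. If the true core law is within total variation distance $\epsilon$ of $D$, every signal efficiency changes by at most $\epsilon$. The Gap then grows by at most $2\epsilon$. This also covers occasional cores with more than $k$ branches.

The guarantee extends to calorimeter images such as those of Ref. [2], from which the tree may not be recoverable.

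**Corollary 1.** *Suppose that records are converted to images $I$ by any known, possibly random, detector response. Suppose also that no level of a jet holds more than $k'$ partons. Train on records as above, and fold $\hat P$ and $\hat Q$ with the response. Then Theorem 1 holds for the score $\hat P(I)/\hat Q(I)$, relative to the optimal image tagger, with $k'$ in place of $k$.*

*Proof.* Each of $\hat P(I)/P(I)$ and $\hat Q(I)/Q(I)$ is a posterior average over complete histories. The quantity averaged is the exponential of a sum with at most $k'$ terms $\lambda$ per level, plus a root term in the case of $Q$. Jensen's inequality gives (12) with $k'$ in place of $k$. The proof of Theorem 1 uses the score only through (12). ∎

Ref. [2] observed that a network trained on one shower generator still worked well on another. The quark-line argument gives a quantitative statement of this kind.

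**Corollary 2.** *Let two showers satisfy A1–A4 with the same types and tokens. Suppose that their root and step probabilities agree within a factor $e^{\pm\eta}$. Apply the optimal tagger for one shower to jets from the other, with the same core law. At every efficiency, its mis-tag rate is at most $e^{2(2kL+1)\eta}$ times the optimal rate.*

*Proof.* Repeat the proof of Lemma 2, using the first shower as the estimate. Each exponent has at most $2kL+1$ terms of modulus at most $\eta$. Hence $|u|\le u_0=(2kL+1)\eta$.

On the support of $P$, the score is the exact likelihood ratio of $P$ to $\tilde Q=e^{-u}Q$. At equal efficiency, the Neyman–Pearson lemma therefore gives

$$Q(\hat T)\le e^{u_0}\tilde Q(\hat T)\le e^{u_0}\tilde Q(T^*)\le e^{2u_0}Q(T^*).\qquad∎$$

It remains to ask whether another method could use fewer jets.

**Theorem 2.** *Take $J=4$, $c=1/4$, $k=1$, $\eta=0$ and $L\ge2$. In each part below there are a signal and two showers satisfying A1–A4. The two showers have the same optimal rejection $R$ at 50% efficiency, and $4^L\le R\le4\cdot10^L$.*

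*(a) For each $N$, the showers can be chosen so that every procedure trained on $N$ QCD jets has*

$$\mathbb E\,{\rm Gap}\ge\tfrac1{20}\min\big(1,\sqrt{L/N}\big)$$

*on at least one of them. This holds even if the procedure is given the flavours and unlimited signal jets.*

*(b) The showers can be chosen so that, whenever $N\le R/40$, every procedure that ignores QCD jets with $P(X)=0$ has $\mathbb E\,{\rm Gap}\ge1/8$ on at least one of them.*

*Proof.* Use two kinematic bins, labelled 1 and 2, and let the root be uniform over bins and flavours. The parton stays in its bin without splitting and stops at the last level. All emissions are deposits.

In cells 1–3, take $p_q=1/4$ and $p_g=1/2$. In cell 4, for both flavours, the probability of no emission is $(1\pm t)/2$ in bin 1 and $(1\mp t)/2$ in bin 2, where $0<t\le1/2$. The sign distinguishes the two showers $Q_\pm$.

The signal is a line that does not radiate, like the $W$ line in a top jet. It lies in either bin with probability $1/2$. It therefore produces two records, with

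$$Q_\pm(X_1)=q_0(1\pm t)^L,\qquad Q_\pm(X_2)=q_0(1\mp t)^L,\qquad q_0=2^{-L-2}\big[(3/4)^{3L}+(1/2)^{3L}\big].$$

At $\alpha=q_0(1-t)^L$, the optimal rule accepts the rarer record and has efficiency $1/2$. Thus $R=1/\alpha$, which lies in the stated range.

Put $\chi=[(1+t)/(1-t)]^L\ge e^{2tL}$. Suppose that a score fails to rank the rarer record strictly higher. The acceptance probabilities of the rarer and commoner records then obey $T_{\rm rare}\le T_{\rm com}$ and $T_{\rm rare}+\chi T_{\rm com}\le1$. The efficiency is consequently at most $1/(1+\chi)$, so

$${\rm Gap}\ge\frac12-\frac1{1+\chi}\ge\frac12\tanh(tL).\tag{14}$$

The ranking of $X_1$ and $X_2$ is a guess of the sign. Let ${\rm TV}$ be the total variation distance between the two laws of the procedure's input. Averaged over the sign, any guess fails with probability at least $(1-{\rm TV})/2$.

For (a), take $t=1/(3\sqrt{NL})$. The Kullback–Leibler divergence between the two training laws, with or without flavours, is

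$$NLt\log\frac{1+t}{1-t}\le2.2\,NLt^2<0.245 .$$

Pinsker's inequality, ${\rm TV}\le\sqrt{{\rm KL}/2}$, gives ${\rm TV}\le0.35$. By (14), one of the showers has $\mathbb E\,{\rm Gap}\ge0.1625\tanh(\frac13\sqrt{L/N})$. The claim follows from the concavity of $\tanh$ and $\tanh\frac13>0.32$.

For (b), take $t=1/L$, so that $\chi\le9$. A QCD jet lies in $\{X_1,X_2\}$ with probability $(1+\chi)/R\le10/R$. If $N\le R/40$, then with probability at least $3/4$ no training jet lies there, so ${\rm TV}\le1/4$. One of the showers therefore has $\mathbb E\,{\rm Gap}\ge\frac38\cdot\frac12\tanh1>\frac18$. ∎

For $\eta=0$ and fixed $J$, $c$ and $k$, Theorem 1 reaches an expected Gap of $\epsilon$ with $O(L/\epsilon^2)$ jets. Part (a) shows that this order cannot be improved over the class, for $\epsilon<1/20$.

Part (b) applies to log-loss training over the correct family of scores $P/Q'$, where $Q'$ ranges over the possible showers. These scores vanish wherever $P$ does, so a QCD jet outside the signal region contributes neither loss nor gradient. The choice of optimizer, fixed regularizer or loss-based reweighting makes no difference. Such training needs $\Omega(R)$ jets in this example, while the quark-line tagger needs $O(\log R)$.

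## 5 Discussion

Within the shower model, Theorems 1 and 2 answer two questions raised by Ref. [2]. A tagger can be brought provably close to the Neyman–Pearson limit, with an optimal number of training jets. That training also requires no simulated shower, no flavour labels and no top sample.

For $\eta=0$, the excess loss falls as $1/N$, compared with about $N^{-0.22}$ measured for transformers [7]. These exponents refer to different data, and ours is obtained under stronger assumptions.

Several limitations remain.

* **The model is idealized.** It assumes a known signal core and a shower common to signal and background. Pile-up, colour reconnection and clustering errors at comparable angles violate A1. The parameter $\eta$ covers only deviations that respect factorization and Eq. (1).
* **The constants are not optimized.** Finer bins and deeper showers can reduce $c$, mainly through the coverage condition. The sample size remains polynomial in $L$ if $J$ and $1/c$ are polynomial in $L$. We have not evaluated it for LHC kinematics.
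* **Images are more expensive.** Corollary 1 still trains on tree records and depends on the multiplicity. It does not give an efficient way to sum over the histories behind an image.
* **The separation has a specific scope.** Theorem 2(b) does not exclude a network whose inductive bias extrapolates correctly from typical QCD jets. Whether our construction beats current networks on standard samples is a question for numerical study.

A natural next step is to add $b$ quarks as a separate flavour. A splitting could then carry two conserved charges in different directions, and Lemma 2 would have to follow one line for each. Another is to let a neural network supply the table, since Lemma 2 holds for any positive estimates.

## Appendix: Closest Existing Methods

* **Analytic likelihood ratios.** Shower deconstruction [11] sums over top and QCD histories with prescribed splitting probabilities. Dreyer, Soyez and Takacs [12] give the optimal quark–gluon discriminant for a known, strongly ordered shower. Our Eq. (2) is a binned form of their recursion. The new results concern how errors propagate through it and how many jets are needed when the shower is unknown.
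* **Learned trees and data-driven calibration.** Recursive networks [15] and JUNIPR [16] learn from clustering trees. Jet topics [17] separate flavours in unlabelled mixtures. The CMS method of Ref. [18] corrects multi-prong jets one prong at a time, using Lund-plane data. None of these provides a finite-sample bound on the efficiency gap.
* **Latent-variable estimation.** Eq. (4) is the classical three-variable latent-class solution [19], and moment methods for hidden trees are well established [20–22]. Their usual guarantees control the total variation error of the whole distribution, at a cost that grows with the number of nodes. This cost is quadratic in the number of cliques in Ref. [22]. An additive error of this kind says nothing about mis-tag rates smaller than the error itself. Eq. (10) instead controls the relative error of the score on each jet, at a cost linear in the depth.
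* **Related ideas in probability.** The potential advantage of generative over discriminative training is known from Refs. [23, 24]. Lemma 2 is in the spirit of disagreement paths [25] and parity-check decoding [26], although we do not know of its statement elsewhere. Theorem 2 uses Le Cam's two-point method [27].
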